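\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\be{{\mathbf e}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}

\title{Paley sums modulo $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Paley graph conjecture predicts a power saving in
$\sum_{a\in A,b\in B}\chi(a+b)$ whenever $A$ and $B$ have at least $q^s$
elements, where $q$ is the modulus of $\chi$ and $s>0$ is arbitrary.
We prove its analogue for $q=p^n$ with $n$ large, uniformly in the
prime $p$. The sets are only required not to concentrate in residue
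classes, and some condition of this kind is necessary. The proof rests on
a bound for the number of large Weyl sums over such a set.
\end{abstract}
\maketitle

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character modulo $q$. For
$A,B\subset\bZ/q\bZ$, consider the Paley sum
\[
 S_\chi(A,B)=\sum_{a\in A}\sum_{b\in B}\chi(a+b).
\]
A sumset has no reason to favour any value of a multiplicative character.
One therefore expects cancellation even for very small sets. For prime
moduli this is the Paley graph conjecture; see Chor--Goldreich \cite{CG}.

\begin{conj}\label{conj}
For every $s>0$ there is $\eps>0$ such that
$|S_\chi(A,B)|\le q^{-\eps}|A||B|$ whenever $q$ is a large prime and
$|A|,|B|\ge q^s$.
\end{conj}

Gauss sums and Parseval's identity give the following bound, usually
attributed to Vinogradov.

\begin{thm}[Vinogradov]
We have $|S_\chi(A,B)|\le\sqrt{q|A||B|}$.
\end{thm}

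This is trivial when $|A||B|\le q$. For prime $q$, Karatsuba \cite{Ka}
allows one set to be small if the other has more than $q^{1/2+\eps}$
elements. Chang \cite{Ch} reaches the exponent $4/9$ under a small doubling
assumption. Cochrane \cite{Co} recently proved the strict inequality
$|S_\chi(A,B)|<|A||B|$ for all sets of size at least $Cq^{2/5}$.
For $q=p^n$ with $n$ large, the method of Postnikov \cite{Po}, developed
by Gallagher \cite{Ga} and Iwaniec \cite{Iw}, handles very short intervals.
For sets without additive structure, we know of no power saving when
both sets are much smaller than $\sqrt q$.

Modulo $p^n$ there is an obstruction. Let $k=\lceil n/2\rceil$. Then
$\chi(1+p^kt)=\exp(2\pi ict/p^{n-k})$ for some unit $c$. Let $A$ consist
of the $p^kt$ for which $ct$ has a residue in $[0,p^{n-k}/20]$ modulo
$p^{n-k}$, and let $B=1+A$. These sets have at least
$p^{\lfloor n/2\rfloor}/20$ elements, but
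$\operatorname{Re}\chi(a+b)>1/2$ throughout. Each of them lies in one
residue class to a large modulus. We exclude this by the type of
condition used in Bourgain's theory of exponential sums modulo $q$
\cite{Bou}.

\begin{defn}
Let $q=p^n$. A probability measure $\mu$ on $\bZ/q\bZ$ is
\emph{$(s,\eps)$-spread} if
\[
 \mu(c+p^k\bZ)\le q^\eps p^{-sk}\qquad(c\in\bZ,\ 0\le k\le n).
\]
A set is $(s,\eps)$-spread if its uniform measure is.
\end{defn}

Such a set may have as few as $q^{s}$ elements, and its sumset may be as
large as possible. Our result is that concentration in residue classes
is the only obstruction to Conjecture~\ref{conj} for high prime powers.

\begin{thm}\label{thm:main}
For every $0<s\le1$ there are $\eps>0$ and $n_0$ with the following
property. Let $p$ be any prime, $n\ge n_0$, and let $\chi$ be primitive
modulo $q=p^n$. If $\mu,\nu$ are $(s,\eps)$-spread and
$|\alpha|,|\beta|\le1$, then
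\[
 \Bigl|\sum_{a,b\bmod q}\alpha(a)\beta(b)\chi(a+b)\mu(a)\nu(b)\Bigr|
 \le q^{-\eps}.
\]
In particular, $|S_\chi(A,B)|\le q^{-\eps}|A||B|$ for all
$(s,\eps)$-spread sets $A,B$.
\end{thm}

We record two consequences. In both, $q=p^n$, $0<s,\theta\le1$, and the
constants $\eps>0$, $k$ and $n_0$ depend only on $s,\theta$.

\begin{cor}\label{cor:products}
Let $n\ge n_0$ and let $A,B$ be $(s,\eps)$-spread. Suppose that
$p\nmid a+b$ for at least half of the pairs $(a,b)\in A\times B$. Then the
products of $k$ elements of $A+B$ cover a coset of the subgroup
$1+p^{\lceil\theta n\rceil}\bZ$ of $(\bZ/q\bZ)^\times$.
\end{cor}

\begin{cor}\label{cor:digits}
Let $n\ge n_0$ and $\theta n\le N\le n$. Let $\mathcal C$ be the set of
sums $\sum_{i<N}d_ip^i$ with digits $d_i$ in a given set of at least $p^s$
elements of $\{0,\dots,p-1\}$. If $\chi$ is primitive modulo $q$ and
$p^2\nmid u$, then for every integer $h$,
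\[
 \Bigl|\sum_{x\in\mathcal C}\chi(h+ux)\Bigr|\le q^{-\eps}|\mathcal C|.
\]
\end{cor}

For $p=3$, digits $0,1$, $N=n-1$ and $h+ux=1+3x$, Yu \cite{Yu} obtains
such a bound with an explicit exponent. He linearizes the logarithm in the
upper digits and applies Parseval's identity, which requires more than
$\sqrt p$ allowed digits. Lemma~\ref{lem:l2} below is a local form of that
step. On the real line, nonlinearity has been combined with sum-product or
projection theorems by Bourgain--Dyatlov \cite{BD} and Cohen--Dyatlov
\cite{CD} to prove uncertainty principles.

\begin{rem}
We prove nothing for prime $q$, so Conjecture~\ref{conj} itself remains
open. The argument is by contradiction, and we do not extract a value
of $\eps$.
\end{rem}

\subsection*{AI disclosure}
This article was written by an AI system and has not been refereed.

\section{An outline of the argument}

Write $e_q(x)=\exp(2\pi ix/q)$. Let $\mathcal P_K$ be the group of
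polynomials $c_1X+\dots+c_KX^K$ over $\bZ/q\bZ$, and put
\[
 \Sigma_\mu(\eta)=\Bigl\{\Phi\in\mathcal P_K:
       \Bigl|\int e_q(\Phi(x))\,d\mu(x)\Bigr|\ge\eta\Bigr\}.
\]
If we freeze about $n/K$ of the lowest digits of $a$, then $\chi(a+b)$
becomes a polynomial phase of degree $K$ in the remaining digits. If the
Paley sum is large, H\"older's inequality then produces $q^{cs^2K}$
polynomials with a large Weyl sum. The next theorem says that this is too
many.

\begin{thm}\label{thm:weyl}
Let $0<s,\sigma\le1$. For every $K\ge K_0(s,\sigma)$ there are $\eps>0$ and
$n_0$ such that
\[
 |\Sigma_\mu(q^{-\eps})|\le q^{\sigma K}
\]
whenever $q=p^n$, $n\ge n_0$ and $\mu$ is $(s,\eps)$-spread.
\end{thm}

Suppose that this fails. The polynomials with large sums then give rise to
a large approximate group $M$. Fix a typical point $x$ and arrange the base
$p$ digits of the Taylor coefficients of $\Phi\in M$ at $x$ in an array,
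with one column for each coefficient. For a region $Y$ of this array, let
$q^{F(Y)}$ be the number of patterns that $M$ shows in $Y$.

The behaviour of $\Phi$ modulo $p^{an}$ on a residue class modulo $p^{rn}$
is governed by a triangular region of slope $r$. We study the digits just
outside the sloping edge. For almost every triangle, the digits in
different columns are independent there (Lemma~\ref{lem:indep}).

Moving $x$ inside its class adds a multiple of each column to the previous
one. By independence, column $j$ absorbs these multiples of column $j+1$.
The sum-product theorem then gives a zero--one law. Along the edge, some
initial columns are completely free and, after a bounded gap, all later
columns are determined (Proposition~\ref{prop:01}).

On the other hand, Parseval's identity finds rows near the end of the array
in which the first column is not free (Lemma~\ref{lem:l2}). Finally, we
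compare triangles of very different slopes. This shows that the proportion
of free rows can only increase along the array. Hence it is zero
everywhere, and $M$ is small.

Some ingredients are borrowed. The passage from large Fourier coefficients
to approximate groups follows Bourgain--Glibichuk--Konyagin \cite{BGK}.
Our use of limiting dimensions is modelled on Hrushovski \cite{Hr} and
Bays--Breuillard \cite{BB}. Deducing full dimension from approximate
invariance is in the spirit of Hochman \cite{Ho}.

\section{The proof}

\subsection{Additive tools}

We work with sequences of moduli $q=p^n$, where $n\to\infty$ and $p$ may
vary. The index of the sequence is suppressed. Limits along it, and the
symbol $o(1)$, refer to a fixed nonprincipal ultrafilter. Assertions about
individual terms are meant for a set of indices in the ultrafilter. An
estimate that holds for every sequence of choices is automatically uniform
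in the choices. Note that $p=q^{o(1)}$. We write $v$ for the $p$-adic
valuation and
\[
 \dim U=\lim\log_q|U|.
\]
The $k$-fold sumset of $U$ is $U^{(k)}$, while $tU$ denotes a dilate.

We use four standard facts about finite nonempty subsets of abelian groups
\cite{TV}. Here $L\ge2$.
\begin{itemize}
\item If $|U-U|\le L|U|$, then $|U^{(k)}-U^{(l)}|\le L^{k+l}|U|$
(Pl\"unnecke--Ruzsa).
\item $|U-W||V|\le|U-V||V-W|$ (Ruzsa's triangle inequality).
\item At most $|U+V|/|U|$ translates of $U-U$ cover $V$
(Ruzsa's covering lemma).
\item If $u_1-u_2=u_3-u_4$ has at least $|U|^3/L$ solutions in $U$, then
some $U'\subset U$ satisfies $|U'|\ge L^{-O(1)}|U|$ and
$|U'-U'|\le L^{O(1)}|U'|$ (Balog--Szemer\'edi--Gowers).
\end{itemize}
Call $U$ a \emph{near-group} if $0\in U=-U$ and $|U+U|\le q^{o(1)}|U|$.
For a homomorphism $\pi$, put $U_\pi=U^{(2)}\cap\ker\pi$. For sets of
finite dimension, put $d(U,V)=\dim(U+V)-\dim U$.

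\begin{lem}\label{lem:groups}
Let $U$ be a near-group and let $\pi,\pi'$ be homomorphisms.
\begin{enumerate}
\item[(i)] $\pi(U)$ and $U_\pi$ are near-groups, and
\[
 |U|=q^{o(1)}|\pi(U)||U_\pi|,\qquad
 |(\pi,\pi')(U)|=q^{o(1)}|\pi(U)||\pi'(U_\pi)|.
\]
\item[(ii)] If $U'$ lies in a translate of $U$ and
$|U'|\ge q^{-o(1)}|U|$, then $|\pi(U')|=q^{o(1)}|\pi(U)|$.
\item[(iii)] If $U,V,W$ are near-groups of finite dimension, then
\begin{gather*}
 d(U,W)\le d(U,V)+d(V,W),\qquad d(\pi U,\pi V)\le d(U,V),\\
 d(U,V+W)\le d(U,V)+d(U,W).
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
Each fibre of $\pi$ on $U$ has at most $|U_\pi|$ elements, and
$|\pi(U)||U^{(k)}\cap\ker\pi|\le|U^{(k+1)}|$. Hence
$|\pi(U)||U^{(k)}\cap\ker\pi|=q^{o(1)}|U|$ for each fixed $k\ge2$.
Together with $|\pi(U^{(2)})||U_\pi|\le|U^{(4)}|$, this proves (ii) and all
of (i) except the last formula. For that, apply the preceding formula to
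$(\pi,\pi')$ on $U$ and to $\pi'$ on $U_\pi$, and note that
\[
 U_{(\pi,\pi')}\subset(U_\pi)_{\pi'}\subset U^{(4)}\cap\ker(\pi,\pi').
\]
The first inequality in (iii) is the triangle inequality. The other two
follow by covering $V$ and $W$ with translates of $U^{(2)}$.
\end{proof}

The only deep input is the following theorem of Bourgain
\cite[Theorem 2]{Bou}. The version for measures is the case
$\mathcal O=\bZ$ of the character sum theorem in the introduction of
Tang--Zhang \cite{TZ}.

\begin{thm}[Bourgain]\label{thm:bourgain}
For every $\gamma>0$ there are $\eps_1,\tau>0$ and an integer $C\ge1$ such
that the following holds for all sufficiently large prime powers $p^H$.
Let $\lambda$ be a probability measure on $\bZ/p^H\bZ$ with
$\lambda(c+p^k\bZ)<p^{-\gamma k}$ for all $c$ and $\eps_1H<k\le H$. Then
\[
 \Bigl|\int e_{p^H}(\xi t_1\cdots t_C)\,d\lambda(t_1)\cdots d\lambda(t_C)
 \Bigr|<p^{-\tau H}\qquad(p\nmid\xi).
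\]
\end{thm}

\begin{lem}\label{lem:generation}
There are $C,C'$, depending only on $s$, with the following property.
Suppose that $H\to\infty$ and
$\lambda(c+p^k\bZ)\le p^{o(H)}p^{-sk/2}$ for all $c$ and $k\le H$. Then
every multiple of $p^{\lceil H/2\rceil}$ is congruent modulo $p^H$ to a sum
of $2C'$ terms $\pm t_1\cdots t_C$ with
$t_i\in\operatorname{supp}\lambda$.
\end{lem}

\begin{proof}
Take $\gamma=s/4$ in Theorem~\ref{thm:bourgain} and let $C'>2/\tau$. Let
$\Lambda$ be the law modulo $p^H$ of a sum of $C'$ independent products
$t_1\cdots t_C$. Its Fourier coefficients at characters of order greater
than $p^{\lceil H/2\rceil}$ are smaller than $p^{-H}$. So $\Lambda$ differs
pointwise by less than $p^{-H}$ from its average over cosets of
$p^{\lceil H/2\rceil}\bZ$. This average is at least $p^{-H}$ on some coset,
and $\Lambda$ is then positive on all of that coset. Now take differences.
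\end{proof}

\subsection{The Taylor coefficients of the large spectrum}\label{sec:setup}

Until the end of Section~\ref{sec:count}, assume that
Theorem~\ref{thm:weyl} fails for some $s,\sigma$. Then there is a sequence
of counterexamples with $K\to\infty$, in which $\eps$ is as small and $n$
is as large as we wish in terms of $K$. Put
\[
 \eta_0=q^{-\eps},\qquad\eta_{i+1}=\eta_i^2/2,\qquad
 N=(K^2+1)^K(2K+1)^K.
\]
We arrange that $1/\eta_{K^2}$, $p$, $K!$ and $N$ are all $q^{o(1/K)}$.

Since $|\mathcal P_K|=q^K$, there is $i<K^2$ with
$|\Sigma_\mu(\eta_{i+1})|\le q^{1/K}|\Sigma_\mu(\eta_i)|$. Write
$\eta=\eta_i$ and $\Sigma=\Sigma_\mu(\eta)$. By Cauchy--Schwarz,
\[
 \eta^2|\Sigma|^2\le\sum_{\Phi,\Psi\in\Sigma}
       \Bigl|\int e_q(\Phi-\Psi)\,d\mu\Bigr|.
\]
So at least $\eta^2|\Sigma|^2/2$ pairs have their difference in
$\Sigma_\mu(\eta_{i+1})$, and $\Sigma$ contains $q^{-o(1)}|\Sigma|^3$
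additive quadruples. By Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa,
there is $\Sigma'\subset\Sigma$ such that $M=\Sigma'-\Sigma'$ is a
near-group and
\begin{equation}\label{eq:M}
 |\Sigma'|\ge q^{-o(1)}|M|,\qquad|M|\ge q^{\sigma K-o(1)}.
\end{equation}

Define the Taylor coefficients of $\Phi$ by
$\Phi(x+X)=\Phi(x)+\sum_{j\ge0}\Phi_j(x)X^{j+1}$. A \emph{diagram} is a
real sequence $Y=(y_j)_{j\ge0}$ with finitely many positive entries. Let
$\bar y_j$ be the point of $[0,1]$ nearest to $y_j$, and define the
homomorphism
\[
 J_{x,Y}(\Phi)=\bigl(\Phi_j(x)\bmod p^{\lfloor\bar y_jn\rfloor}\bigr)_{j\ge0}.
\]

We now remove the dependence on $x$. Discard the points with
$\mu(x)<q^{-2}$, whose total mass is at most $1/q$. Enumerate the diagrams
with rational entries in $[0,1]$, and the rationals $t\in[0,1]$. Sort the
remaining points according to the values, to within $1/K$, of
\[
 \log_q|J_{x,Y}(M)|\quad\text{and}\quad
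 -\log_q\mu(x+p^{\lfloor tn\rfloor}\bZ)
\]
for the first $K$ diagrams and the first $K$ rationals. There are at most
$N$ classes. Hence there are a class $A$ and a set
$\Sigma''\subset\Sigma'$ with $|\Sigma''|\ge|\Sigma'|/N$ such that
\begin{equation}\label{eq:A}
 \mu(A)\ge\Bigl|\int_Ae_q(\Phi)\,d\mu\Bigr|\ge\frac\eta{2N}=q^{-o(1/K)}
 \qquad(\Phi\in\Sigma'').
\end{equation}
For rational $Y$ and $t$, the limits
\[
 F(Y)=\dim J_{x,Y}(M),\qquad
 \psi(t)=-\lim\log_q\mu(x+p^{\lfloor tn\rfloor}\bZ)
\]
do not depend on the choice of $x\in A$.

Changing one entry of $Y$ by $h$ changes $|J_{x,Y}(M)|$ by a factor of at
most $pq^{|h|}$. So the formula for $F$ is independent of $x\in A$ for all
diagrams, and $F$ is nondecreasing and $1$-Lipschitz in each entry. For the
same reason, the exponents $\lfloor\bar y_jn\rfloor$ may be changed by
$o(n)$ in boundedly many columns without affecting any dimension.

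For $z\ge0$ write $D_zF(Y)=F(Y+z)-F(Y)$. Let $\be_j$ be the $j$th unit
vector and $\one=(1,1,\dots)$. We have the submodularity property
\begin{equation}\label{eq:sub}
 D_zF(Y)\le D_zF(Y')\quad
 \text{if $Y'\le Y$ and $Y',Y$ agree on the support of $z$.}
\end{equation}
Indeed, by Lemma~\ref{lem:groups}(i), the two sides are the dimensions of
the images under $J_{x,Y'+z}$ of $M^{(2)}\cap\ker J_{x,Y}$ and of the
larger set $M^{(2)}\cap\ker J_{x,Y'}$. In particular,
$D_{z+z'}F\le D_zF+D_{z'}F$ if $z,z'$ have disjoint supports.

Let $Z_{k,t}$ be the diagram whose first $k$ entries are $t$ and whose
other entries are $0$.

\begin{lem}\label{lem:large}
For every $k\ge1$ we have $F(Z_{k,1})\ge\sigma k$.
\end{lem}

\begin{proof}
Let $l=\lceil K/k\rceil$. By \eqref{eq:A} and the spread condition, there
are $x_1,\dots,x_l\in A$ that are pairwise incongruent modulo $p^b$, for
some $b=o(n/K)$. If $\Phi$ is killed by all the maps $J_{x_i,Z_{k,1}}$,
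then its derivative is divisible by each $(X-x_i)^k$. On polynomials of
degree less than $lk$, reduction modulo these $l$ powers is given by a
confluent Vandermonde matrix of determinant
$\pm\prod_{i<i'}(x_i-x_{i'})^{k^2}$. Its kernel modulo $q$ therefore has at
most $p^{l^2k^2b}=q^{o(K)}$ elements. Differentiation is at most
$K!$-to-one on $\mathcal P_K$. Thus
\[
 |M|\le q^{o(K)}\prod_{i\le l}|J_{x_i,Z_{k,1}}(M)|
 \le q^{l F(Z_{k,1})+o(K)},
\]
and we compare with \eqref{eq:M}.
\end{proof}

Next we localize the measure. Fix $0<r<1$ and put $R=\lfloor rn\rfloor$.
Split the integral in \eqref{eq:A} over the residue classes modulo $p^R$
and average over $\Phi$. We find a class $I=x+p^R\bZ$ with $x\in A$, and a
set $\Sigma_I\subset\Sigma''$, such that
\begin{equation}\label{eq:local}
 |\Sigma_I|\ge q^{-o(1)}|M|,\qquad
 \Bigl|\int_{I\cap A}e_q(\Phi)\,d\mu\Bigr|\ge q^{-o(1)}\mu(I)
 \quad(\Phi\in\Sigma_I).
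\end{equation}
In particular $\mu(I\cap A)\ge q^{-o(1)}\mu(I)$. For rational $r<t$, this
gives $\psi(t)-\psi(r)\le t-r$, by splitting $I$ into classes modulo
$p^{\lfloor tn\rfloor}$. So $\psi$ extends to a nondecreasing $1$-Lipschitz
function on $[0,1]$. By monotonicity,
$\mu(y+p^k\bZ)=q^{-\psi(k/n)+o(1)}$ uniformly for $y\in A$ and $k\le n$.
Also $\psi(0)=0$ and $\psi(t)\ge st$.

Call $r\in(0,1)$ \emph{good} if $\psi(t)-\psi(r)\ge s(t-r)/2$ for all
$t\in[r,1]$. Let $\lambda$ be the law of the integer $t\in[0,p^{n-R})$ when
$x+p^Rt$ is distributed according to $\mu$ conditioned on $I\cap A$. If $r$
is good, then
\begin{equation}\label{eq:lambda}
 \lambda(c+p^k\bZ)\le q^{o(1)}p^{-sk/2}\qquad(c\in\bZ,\ 0\le k\le n-R).
\end{equation}

\begin{lem}\label{lem:good}
For every $0<u<1$, the good $r<u$ form a set of positive measure.
\end{lem}

\begin{proof}
The function $\gamma(t)=\psi(t)-st/2$ is $1$-Lipschitz, vanishes at $0$,
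and is at least $st/2$. If $0<c<su/2$, the largest solution of
$\gamma(r)=c$ is good and is less than $u$. So the image under $\gamma$ of
the set in question contains $(0,su/2)$.
\end{proof}

\subsection{Independence along the edge of a triangle}

For $r>0$, put
\[
 \Delta(a,r)=(a-jr)_{j\ge0},\qquad T(a,r)=F(\Delta(a,r)).
\]

\begin{lem}\label{lem:indep}
For every $r>0$ and $j\ge0$, the limit
\[
 m_j(a,r)=\lim_{h\downarrow0}h^{-1}D_{h\be_j}F(\Delta(a,r))\in[0,1]
\]
exists for almost every $a\in(0,1)$. For almost every $(a,r)$,
\begin{equation}\label{eq:indep}
 \partial_aT(a,r)=\sum_{j\ge0}m_j(a,r).
\end{equation}
\end{lem}

The sum is finite, since $m_j(a,r)=0$ for $j>a/r$.

\begin{proof}
For rational $b$, let $\varphi_b(a)$ be the derivative in $a>b$ of
$F(\Delta(b,r)+(a-b)\be_j)$. Put $m(a)=\inf_{b<a}\varphi_b(a)$. For
rational $b<a$ we have
\[
 \int_a^{a+h}m\le D_{h\be_j}F(\Delta(a,r))\le\int_a^{a+h}\varphi_b.
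\]
The right inequality is \eqref{eq:sub}. The left one is clear for rational
$a$ and extends by continuity. At a common Lebesgue point of $m$ and the
$\varphi_b$, the limit therefore exists and equals $m(a)$.

Now fix a compact rectangle $Q\subset(0,1)\times(0,\infty)$. Near $Q$ only
the first $k$ columns matter, for some fixed $k$, and we ignore the others.
For $1\le i\le k$, let $w_i=\be_0+\dots+\be_{i-1}$ and $u_i=\one-w_i$.
Adding $hu_1,\dots,hu_{k-1}$ to $\Delta(a,r)$ gives $\Delta(a,r-h)$.
Adding $hw_{k-1},\dots,hw_1$ gives $\Delta(a+(k-1)h,r+h)$. Perform the
additions in the orders listed and apply \eqref{eq:sub} at each step. We
get
\begin{align*}
 T(a,r-h)-T(a,r)&\ge\sum_{i=1}^{k-1}D_{hu_i}F(\Delta(a+(i-1)h,r)),\\
 T(a+(k-1)h,r+h)-T(a,r)&\ge\sum_{i=1}^{k-1}D_{hw_i}F(\Delta(a+(k-1-i)h,r)).
\end{align*}
Add these inequalities and integrate over $Q$. Each summand on the right
is $O(h)$, so removing the shifts in $a$ costs $O(h^2)$. Since $T$ is
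Lipschitz near $Q$, for fixed $\zeta\in\mathbb R^2$ we have
\[
 \int_Q\bigl(T(\cdot+h\zeta)-T\bigr)=h\int_Q\zeta\cdot\nabla T+O(h^2).
\]
So the left side integrates to
$(k-1)\int_QD_{h\one}F(\Delta(a,r))+O(h^2)$. Consequently
\[
 \int_Q\sum_{i=1}^{k-1}\mathcal I_i\le O(h^2),\qquad
 \mathcal I_i=(D_{hu_i}+D_{hw_i}-D_{h\one})F(\Delta(a,r)).
\]
By \eqref{eq:sub} again, with all terms evaluated at $\Delta(a,r)$,
\[
 0\le\sum_{j<k}D_{h\be_j}F-D_{h\one}F
 =\sum_{i=1}^{k-1}(D_{hw_i}+D_{h\be_i}-D_{hw_{i+1}})F
 \le\sum_{i=1}^{k-1}\mathcal I_i.
\]
Divide by $h$ and let $h\to0$. Dominated convergence gives
\eqref{eq:indep} almost everywhere in $Q$.
\end{proof}

\subsection{The zero--one law}

Let $C,C'$ be as in Lemma~\ref{lem:generation}.

\begin{prop}\label{prop:01}
Let $r$ be good. Let $a\in(0,1)\setminus r\bZ$ be a point where all
$m_j=m_j(a,r)$ exist and \eqref{eq:indep} holds. Then $m_{j+1}\le m_j$ for
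all $j$, and $m_j<1$ implies $m_{j+C}=0$.
\end{prop}

\begin{proof}
Write $\Delta=\Delta(a,r)$ and $k=\lceil a/r\rceil$, so that $m_j=0$ for
$j\ge k$. Fix $0<h<\min\{1-a,\,kr-a,\,1-r\}$. By the hypotheses, there is
$\kappa=\kappa(h)$, tending to $0$ with $h$, such that for $j<k$ and
$0\le h'\le h$,
\begin{equation}\label{eq:kappa}
 |D_{h'\be_j}F(\Delta)-m_jh'|\le\kappa h,\qquad
 \sum_{j<k}D_{h\be_j}F(\Delta)-D_{h\one}F(\Delta)\le\kappa h.
\end{equation}
Take $R,x,\lambda$ as in \eqref{eq:lambda}. Put $H=\lfloor hn\rfloor$,
$L_j=\lfloor an\rfloor-jR$, and
\[
 M_0=\{\Phi\in M^{(2)}:p^{L_j}\mid\Phi_j(x)\text{ for all }j<k\}.
\]
Let $t\in\operatorname{supp}\lambda$ and $x'=x+p^Rt\in A$. Then
\[
 \Phi_j(x')=\sum_{i\ge j}\binom{i+1}{j+1}(p^Rt)^{i-j}\Phi_i(x).
\]
The terms with $i\ge k$ are divisible by $p^{L_j+H}$, since $L_k+H\le0$.
It follows that $M_0$ is unchanged if $x$ is replaced by $x'$. Moreover,
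the maps $g_j^y(\Phi)=p^{-L_j}\Phi_j(y)\bmod p^H$ satisfy
\begin{equation}\label{eq:shift}
 g_j^{x'}=\sum_{j\le i<k}\binom{i+1}{j+1}t^{i-j}g_i^x
 \qquad\text{on }M_0.
\end{equation}

Let $U_j=g_j^x(M_0)$, and let $G$ be the image of $M_0$ under
$(g_0^x,\dots,g_{k-1}^x)$. These are near-groups. By
Lemma~\ref{lem:groups}(i),
\begin{equation}\label{eq:profile}
 \dim\bigl(U_j\bmod p^{\lfloor h'n\rfloor}\bigr)=D_{h'\be_j}F(\Delta),
 \qquad\dim G=D_{h\one}F(\Delta).
\end{equation}
Since $x'\in A$, we also have $\dim g_j^{x'}(M_0)=\dim U_j$.

The near-group $P=\prod_{j<k}U_j$ contains $G$, and $d(G,P)\le\kappa h$ by
\eqref{eq:kappa}. Let $j+1<k$ and apply the linear form in
\eqref{eq:shift}. It sends $G$ to $g_j^{x'}(M_0)$, and it sends $P$ to a
set containing $U_j+(j+2)tU_{j+1}$. By Lemma~\ref{lem:groups}(iii),
\begin{equation}\label{eq:absorb}
 d\bigl(U_j,(j+2)tU_{j+1}\bigr)\le\kappa h
 \qquad(t\in\operatorname{supp}\lambda).
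\end{equation}
By \eqref{eq:lambda} we may take $v(t)=o(n)$. Then
$\dim U_{j+1}\le\dim U_j+\kappa h$, and letting $h\to0$ gives
$m_{j+1}\le m_j$.

For the second assertion we may assume that $j+C<k$. Put $U=U_j$ and
$V=(j+2)\cdots(j+C+1)U_{j+C}$. Chaining \eqref{eq:absorb} by means of
Lemma~\ref{lem:groups}(iii), we get $d(U,t_1\cdots t_CV)\le C\kappa h$ for
all $t_i\in\operatorname{supp}\lambda$. Lemmas~\ref{lem:groups}(iii)
and~\ref{lem:generation} then give
\begin{equation}\label{eq:ideal}
 d(U,\xi V)\le2CC'\kappa h\qquad
 \text{for all }\xi\in p^{\lceil H/2\rceil}\bZ/p^H\bZ.
\end{equation}

Choose $u,u'\in U$, $z,z'\in V$ and such a $\xi$, uniformly and
independently. By Cauchy--Schwarz and \eqref{eq:ideal},
\[
 \mathbb P\bigl(u-u'=\xi(z-z')\bigr)\ge\mathbb E\,|U+\xi V|^{-1}
 \ge|U|^{-1}q^{-2CC'\kappa h-o(1)}.
\]
Suppose that $v(z-z')=b$, where $v(0)=H$. Then $\xi(z-z')$ is uniformly
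distributed in $p^{b'}\bZ/p^H\bZ$, where
$b'=\min\{b+\lceil H/2\rceil,H\}$. There are only $q^{o(1)}$ values of $b$.
So for one of them,
\begin{align*}
 |U|^{-1}q^{-2CC'\kappa h-o(1)}
 &\le\mathbb P(z\equiv z'\bmod p^b)\,
      \mathbb P(u\equiv u'\bmod p^{b'})\,p^{b'-H}\\
 &\le\frac{q^{o(1)}p^{b'-H}}{|V\bmod p^b|\,|U\bmod p^{b'}|}.
\end{align*}
The last step uses Lemma~\ref{lem:groups}(i). Put $\theta=\lim b/H$ and
$\theta'=\min\{\theta+1/2,1\}$. The fixed integer factor in $V$ does not
affect dimensions. Taking dimensions and using \eqref{eq:kappa} and
\eqref{eq:profile}, we obtain
\[
 m_{j+C}\,\theta+(1-m_j)(1-\theta')\le(2CC'+3)\kappa.
\]
Since $\theta+1-\theta'\ge1/2$, this gives
$\min\{m_{j+C},1-m_j\}=O(\kappa)$. Let $h\to0$.
\end{proof}

\subsection{The Parseval bound}

\begin{lem}\label{lem:l2}
Let $r<1/3$ be good. There is a set $W_r\subset(1-3r/2,1-r)$ of positive
measure such that, for every $r'<r/2$, we have $m_0(a,r')<1$ for almost
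all $a\in W_r$.
\end{lem}

\begin{proof}
Take $R,x,\Sigma_I,\lambda$ as in \eqref{eq:local} and \eqref{eq:lambda}.
Put $h=r/2$, $H=\lfloor hn\rfloor$ and $Y=\Delta(1-r,r)$. Let $\pi(\Phi)$
record $\Phi_j(x)$ modulo $p^{n-(j+1)R}$ for all $j$ with $(j+1)R<n$. Let
$\pi'(\Phi)$ record the same data, except that $\Phi_0(x)$ is taken only
modulo $p^{n-R-H}$. The integral
\[
 \int e_q\Bigl(\sum_{j\ge0}\Phi_j(x)(p^Rt)^{j+1}\Bigr)\,d\lambda(t)
\]
depends only on $\pi(\Phi)$. For $\Phi\in\Sigma_I$ its modulus is at least
$q^{-o(1)}$.

Once $\pi'(\Phi)$ is fixed, the integral has the form
$\int e_{p^H}(\xi t)w(t)\,d\lambda(t)$, where $|w|=1$ is fixed and
$\xi\bmod p^H$ parametrizes the possible values of $\pi(\Phi)$. By
Parseval and \eqref{eq:lambda},
\[
 \sum_{\xi\bmod p^H}\Bigl|\int e_{p^H}(\xi t)w(t)\,d\lambda(t)\Bigr|^2
 \le p^H\sum_{c\bmod p^H}\lambda(c+p^H\bZ)^2\le q^{(1-s/2)h+o(1)}.
\]
Thus $|\pi(\Sigma_I)|\le q^{(1-s/2)h+o(1)}|\pi'(\Sigma_I)|$. The set
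$\Sigma_I$ lies in a translate of $M$, so Lemma~\ref{lem:groups}(ii) gives
\[
 F(Y)-F(Y-h\be_0)\le(1-s/2)h.
\]
Let $W_r$ be the set of $a\in(1-3r/2,1-r)$ at which the derivative of
$F(a,1-2r,1-3r,\dots)$ exists and is less than $1$. It has positive
measure. For such $a$ and $r'<r/2$, we have $a-jr'\ge1-(j+1)r$ for all
$j\ge1$. By \eqref{eq:sub}, $m_0(a,r')$ is at most that derivative.
\end{proof}

\subsection{Counting the large Weyl sums}\label{sec:count}

By Lemmas~\ref{lem:good} and~\ref{lem:indep}, there are good slopes
$r_l\to0$ for each of which \eqref{eq:indep} holds at almost every
$a\in(0,1)$. Put
\[
 E_{k,l}=\{a\in(0,1):m_j(a,r_l)=1\text{ for all }j<k\}.
\]
After passing to a subsequence, the indicator function of $E_{k,l}$
converges weak-$*$ in $L^\infty(0,1)$ to a function $\rho_k$, for every
$k$. These functions decrease with $k$. Let $\rho$ be their limit. We write
$\wedge,\vee$ for the entrywise minimum and maximum of diagrams.

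\begin{lem}\label{lem:lower}
Let $0\le t<1$. Suppose that $t\le y_j\le1$ for $j<k$, and that $y_j=0$
for $j\ge k$. Then
\[
 F(Y)-F(Z_{k,t})\ge\sum_{j<k}\int_t^{y_j}\rho.
\]
\end{lem}

\begin{proof}
Take $l$ large, write $\Delta=\Delta(a,r_l)$, and put
$f(a)=F(Y\wedge\Delta)$. Then $f(t+kr_l)\ge F(Z_{k,t})$ and $f(1)\le F(Y)$.
For $a\in(t+kr_l,1)$, let $z$ be the indicator vector of
$\{j<k:a-jr_l<y_j\}$. For small $h>0$, \eqref{eq:sub} gives
\[
 f(a+h)-f(a)\ge D_{hz}F(\Delta)
 \ge D_{h\one}F(\Delta)-\sum_{j:z_j=0}D_{h\be_j}F(\Delta).
\]
By \eqref{eq:indep}, $f'(a)\ge\sum_jz_jm_j(a,r_l)$ almost everywhere. On
$E_{k,l}$ this is at least $\#\{j<k:a<y_j\}$. Integrate, let
$l\to\infty$, and use $\rho_k\ge\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Fix $0\le t<b\le1$ and $J\ge1$. Let $r=r_l$ and $Z=Z_{k,t}$, where
$k>1/r$. Put $f(a)=F(\Delta(a,r)\vee Z)$, so that $f(t)=F(Z)$. By
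\eqref{eq:sub}, for almost every $a>t$,
\[
 f'(a)\le\sum_{j:\,a-jr>t}m_j(a,r).
\]
This is always at most $(a-t)/r+1$. For almost every $a\notin E_{J,l}$ it
is at most $J+C$, by Proposition~\ref{prop:01}. Hence
\begin{equation}\label{eq:upper}
 r\bigl(f(b)-F(Z)\bigr)\le\int_{(t,b)\cap E_{J,l}}(a-t)\,da+r(J+C+1).
\end{equation}
On the other hand, Lemma~\ref{lem:lower} gives
\[
 f(b)-F(Z)\ge\int_t^b\#\{j\ge0:b-jr>a\}\,\rho(a)\,da
 \ge\frac1r\int_t^b(b-a)\rho(a)\,da.
\]
Let $l\to\infty$ and then $J\to\infty$. We conclude that
\begin{equation}\label{eq:monotone}
 \int_t^b\Bigl(a-\frac{t+b}2\Bigr)\rho(a)\,da\ge0\qquad(0\le t<b\le1).
\end{equation}
Away from the endpoints, \eqref{eq:monotone} is preserved by convolution
with a smooth nonnegative kernel. For a smooth function it forces a
nonnegative derivative, as we see by letting $b-t\to0$. So $\rho$ agrees
almost everywhere with a nondecreasing function.

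By Lemma~\ref{lem:l2}, $\rho\le\rho_1=0$ almost everywhere on $W_r$, for
every good $r<1/3$. These sets have positive measure and come arbitrarily
close to $1$. Therefore $\rho=0$ almost everywhere. Taking $t=0$ and $b=1$
in \eqref{eq:upper}, we find that
\[
 r_lT(1,r_l)\longrightarrow0.
\]
However, $\Delta(1,r)$ dominates $Z_{k,1-\sigma/2}$ in its first
$k=\lfloor\sigma/(2r)\rfloor$ entries. Lemma~\ref{lem:large} and the
Lipschitz property give $T(1,r)\ge\sigma k/2$. Thus
$\liminf_{r\to0}rT(1,r)\ge\sigma^2/4$, a contradiction.
\end{proof}

\subsection{Back to characters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $s$. Take a sequence of
counterexamples with $\eps\to0$ and $n\to\infty$. This time we fix an
integer
\[
 K\ge\max\{K_0(s/4,s^2/100),\,20/s\}.
\]
Put $g(x)=|\sum_y\beta(y)\chi(x+y)\nu(y)|$. Then $g\le1$ and
$\int g\,d\mu>q^{-\eps}$. Let $\mu_1$ be the restriction of $\mu$ to
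$\{g\ge q^{-\eps}/2\}$. It has mass at least $q^{-\eps}/2$.

Among the classes $I=x_0+p^R\bZ$ with $2n/K\le R\le n$, choose one that
maximizes $\mu_1(I)p^{sR/2}$. The maximum is at least $q^{-2/K-o(1)}$, as
we see by taking $R=\lceil2n/K\rceil$. It is at most $q^\eps p^{-sR/2}$,
since $\mu$ is spread. Hence
\[
 2n/K\le R\le5n/(sK)\le n/4.
\]
Let $\lambda$ be the law of $t\in[0,p^{n-R})$ when $x_0+p^Rt$ is
distributed according to $\mu_1$ conditioned on $I$. By maximality,
$\lambda(c+p^k\bZ)\le p^{-sk/2}$ for $k\le n-R$. So $\lambda$ is
$(s/4,0)$-spread as a measure on $\bZ/q\bZ$.

Since $R\ge2$, the $p$-adic logarithm is an isometric isomorphism from
$1+p^R\bZ_p$ onto $p^R\bZ_p$. This gives Postnikov's formula
$\chi(1+p^Rt)=e_q(c\log(1+p^Rt))$, with $p\nmid c$ because $\chi$ is
primitive. The terms of degree $j>K$ in the logarithm vanish modulo $q$,
because $jR-v(j)\ge jR/2\ge n$.

If $p\mid x_0+y$, then $\chi(x_0+p^Rt+y)=0$. Otherwise, put
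$z=(x_0+y)^{-1}$. Then
\[
 \chi(x_0+p^Rt+y)=\chi(x_0+y)\,e_q(\Phi^y(t)),\qquad
 \Phi^y(t)=c\sum_{j=1}^K\frac{(-1)^{j-1}p^{jR}}{j}z^jt^j.
\]
Let $m=\lfloor sK/10\rfloor$, so that $m\ge sK/20$ and $mR\le n/2$. For a
tuple $\mathbf y=(y_1,\dots,y_{2m})$ with all $x_0+y_i$ units, put
\[
 \Phi^{\mathbf y}=\sum_{i\le m}\Phi^{y_i}-\sum_{i>m}\Phi^{y_i}
 \in\mathcal P_K.
\]
Expanding the $2m$th power of $g$, we get
\[
 (q^{-\eps}/2)^{2m}\le\int g(x_0+p^Rt)^{2m}\,d\lambda(t)
 \le\sum_{\mathbf y}\nu^{\otimes2m}(\mathbf y)
     \Bigl|\int e_q(\Phi^{\mathbf y})\,d\lambda\Bigr|.
\]
So there is $\eta=q^{-o(1)}$ such that the tuples with
$\Phi^{\mathbf y}\in\Sigma_\lambda(\eta)$ have mass at least $\eta$.
Discard the tuples in which two of $y_1,\dots,y_m$ are congruent modulo
$p^b$, where $b=\lfloor n/(8m)\rfloor$. Their mass is at most
$q^{-s/(8m)+o(1)}$, so mass $q^{-o(1)}$ remains.

We now bound the mass of the remaining tuples that give one polynomial.
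Fix $\Phi^{\mathbf y}$ and $y_{m+1},\dots,y_{2m}$, and write
$z_i=(x_0+y_i)^{-1}$. The first $m$ coefficients determine the power sums
$\sum_{i\le m}z_i^j$, $j\le m$, modulo $p^{\lfloor n/2\rfloor}$. By Newton's
identities, they determine $\prod_{i\le m}(X-z_i)$ modulo $p^{n'}$, where
$n'=\lfloor n/2\rfloor-v(m!)$.

Suppose that $(z_1',\dots,z_m')$ comes from another such tuple. Then
$\prod_{i\le m}(z_l'-z_i)\equiv0\pmod{p^{n'}}$ for each $l$. At most one
factor has valuation $b$ or more, and $n'-mb\ge\lceil n/4\rceil$. Hence
each $y_l'$, $l\le m$, is congruent modulo $p^{\lceil n/4\rceil}$ to one of
$y_1,\dots,y_m$. The mass in question is therefore at most
$(mq^{\eps-s/4})^m$. It follows that
\[
 |\Sigma_\lambda(\eta)|\ge q^{sm/4-o(1)}\ge q^{s^2K/80-o(1)}.
\]
This contradicts Theorem~\ref{thm:weyl} with the parameters $s/4$ and
$s^2/100$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
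Let $\eps_0$ be given by Theorem~\ref{thm:main} and take
$\eps=\theta\eps_0$. For $n'\ge\theta n$, the uniform measures on $A$ and
$B$ project to $(s,\eps_0)$-spread measures modulo $p^{n'}$. Condition the
law of $a+b$ on being a unit, and let $\Lambda$ be its $k$-fold
multiplicative convolution. If $\chi$ has conductor greater than
$p^{\lceil\theta n\rceil}$, then
$|\int\chi\,d\Lambda|\le(2q^{-\eps})^k<1/q$, provided that $k$ and $n_0$
are large. So $\Lambda$ differs pointwise by less than $1/q$ from its
average over cosets of $1+p^{\lceil\theta n\rceil}\bZ$. This average
exceeds $1/q$ on some coset, which must lie in the support of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:digits}]
Write a uniformly chosen $x\in\mathcal C$ as $x_0+x_1$, where $x_0$ and
$x_1$ carry the digits in even and odd positions respectively. These two
variables are independent. The residue of $ux_i$ modulo $p^k$ determines at
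least $\min\{k,N\}/2-1$ of the free digits of $x_i$, and
$\min\{k,N\}\ge\theta k$ for $k\le n$. So the laws of $h+ux_0$ and $ux_1$
are $(s\theta/2,1/n)$-spread. Apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
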